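# Core-Sparse Monge Multiplication by One Greedy Pass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gawrychowski, Gorbachev and Kociumaka proved that the min-plus product of two Monge matrices of dimensions at most $n$ and total core size $\delta$ has core size at most $2\delta$ and can be computed in $O(n+\delta\log(1+\delta))$ time. We give a short, self-contained proof of both statements. The core elements of the two factors become sources and sinks on a line, and a six-line greedy algorithm ships weight from the sources to the sinks. Its shipments give the core of the product. One invariant yields correctness, the core bound, and the number of steps.

## 1. Introduction

Rows and columns are indexed from $0$. The *density* of a real $p\times q$ matrix $M$ is

$$M^\square_{i,j}=M_{i,j+1}+M_{i+1,j}-M_{i,j}-M_{i+1,j+1}\qquad(0\le i<p-1,\ 0\le j<q-1).$$

The matrix is *Monge* if its density is nonnegative. Its *core* is the set of triples $(i,j,M^\square_{i,j})$ with $M^\square_{i,j}\ne0$, and $\delta(M)$ is the size of the core. Its *condensed representation* consists of its core, top row and leftmost column. The *min-plus product* is $(A\otimes B)_{i,k}=\min_j(A_{i,j}+B_{j,k})$. Additions, subtractions and comparisons take unit time.

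We prove the main result of [GGK25] (Theorems 1.1 and 1.2 there) in full.

**Theorem 1.** *Let $A$ be a $p\times q$ Monge matrix, let $B$ be a $q\times r$ Monge matrix, and put $\delta=\delta(A)+\delta(B)$. Then $C=A\otimes B$ is Monge and $\delta(C)\le2\delta$. Given the condensed representations of $A$ and $B$, a deterministic algorithm computes that of $C$ in time $O(p+q+r+\delta\log(1+\delta))$.*

### Previous work

Tiskin [Tis15] gave an $O(n\log n)$-time divide-and-conquer algorithm for simple unit-Monge matrices. Here *simple* means that the left column and bottom row are zero, and *unit* means that the density is a permutation matrix. For general Monge matrices in condensed form, Russo [Rus10] obtained time $O((n+\delta+\delta(C))\log^3n)$.

Gawrychowski, Gorbachev and Kociumaka [GGK25] proved Theorem 1 by generalizing Tiskin's recursion. Theirs is the only proof I know, and recent applications invoke it as a black box [Gor26, MPS26]. It has two stages.

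- The core bound is derived from monotonicity of the minimizing indices, an inequality for density sums, and a charging argument.
- The algorithm compresses both matrices, extracts two pairs of submatrices, and recurses. It merges the two products by walking along a staircase with a local entry oracle, and then decompresses. Its analysis uses the first stage.

### What is new

The bounds are those of [GGK25]. The contribution is a simpler algorithm and proof. The algorithm forms no intermediate products, so it needs no submatrix extraction, entry oracle, staircase merge or decompression. The proof needs neither monotonicity of minimizers nor the density-sum inequality. The core bound and the Monge property of $C$ are read off from the algorithm's output. The only data structure is an array with interval addition and interval minimum, whose implementation we recall. The proof of Theorem 1 relies on no cited result.

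Several ideas have precedents.

- Erickson [Eri25] described the product of simple integer Monge matrices by greedily pairing units of density, with each choice specified through maximum matching sizes. He left open whether this has any computational advantage. Our rule is a weighted form of that pairing. We show that it needs only linearly many steps for arbitrary real weights, each taking logarithmic time.
- In flow language, we compute a lexicographically maximum flow [Min73] by augmenting along a path. Tree structures have been used for such augmentations in lot sizing [AH08].
- Charging to a "first or last" occurrence, and merging middle indices that no core element separates, are ideas from [GGK25].

## 2. Greedy shipping on a line

We are given *sources* $a_1,\dots,a_m$ and *sinks* $b_1,\dots,b_n$. Each of these *items* has a positive weight and a position $x(\cdot)\in\{0,\dots,L-1\}$. Positions may coincide, and they are unrelated to the numbering.

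A *cut* is an integer $c\in\{0,\dots,L\}$. An item is *left of* $c$ if its position is less than $c$, and *right of* $c$ otherwise. For $0\le s\le m$ and $0\le t\le n$, define

$$F_{s,t}(c)=(\text{weight of those }a_1,\dots,a_s\text{ left of }c)+(\text{weight of those }b_1,\dots,b_t\text{ right of }c).$$

We will determine $\min_cF_{s,t}(c)$ for all $s$ and $t$ at once.

Add an overflow sink $b_{n+1}$ of infinite weight at position $L$. Each item has a *remainder* $\operatorname{rem}(\cdot)$, initially its weight. *Shipping* $\varepsilon$ from a source to a sink lowers both remainders by $\varepsilon$. A sink with remainder $0$ is *full*. At any moment, the *load* of a cut is

$$f(c)=(\text{amount sent by sources left of }c)-(\text{amount received by sinks left of }c).$$

A shipment changes the load only at cuts that separate its two ends. The change is $+\varepsilon$ if the source is the left end, and $-\varepsilon$ otherwise.

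**Algorithm.**

```
1  for σ = 1, …, m:                                     (round σ)
2      while rem(a_σ) > 0:
3          z := the largest cut with z ≤ x(a_σ) and f(z) = 0
4          τ := the smallest index with x(b_τ) ≥ z and rem(b_τ) > 0
5          ε := min of rem(a_σ), rem(b_τ), and all f(c) with x(b_τ) < c ≤ x(a_σ)
6          ship ε from a_σ to b_τ
```

We call $z$ the *barrier* of the shipment. It exists because $f(0)=0$, and both ends of the shipment lie right of it. The index $\tau$ exists because of the overflow sink. Line 5 keeps all loads and remainders nonnegative. Finally, $\varepsilon>0$, since the cuts in line 5 lie in $(z,x(a_\sigma)]$, where the load is positive.

**Lemma 2.** *Within a round, $\tau$ strictly increases. In particular, the algorithm terminates.*

*Proof.* A shipment leaves its barrier's load at $0$. So within a round $z$ never decreases, and the set of candidates in line 4 can only shrink. If the round continues after a shipment, then either $b_\tau$ is full or some cut in $(x(b_\tau),x(a_\sigma)]$ now has load $0$. In both cases $b_\tau$ is no longer a candidate. ∎

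### The invariant

Fix $t\in\{0,\dots,n\}$. Call the sinks $b_1,\dots,b_t$ *low* and the other sinks *high*. At any moment, the *wall* $W_t$ is the minimum of $L$ and the barriers of all shipments made so far to high sinks.

**Lemma 3.** *The following hold throughout the algorithm.*

- *(a) Every high sink that has received anything is right of $W_t$.*
- *(b) Every low sink right of $W_t$ is full.*
- *(c) $f(W_t)=0$.*
- *(d) When a shipment to a low sink is made, both of its ends are left of $W_t$.*

*Proof.* Part (a) holds because the sink of a shipment is right of its barrier. For (b), no low sink is right of $L$, and line 4 chooses a high sink only when all low sinks right of the barrier are full.

We prove (c) and (d) by induction. Initially all loads are $0$. Consider a shipment from $a$ to $b$ with barrier $z$, and let $W$ be the wall just before it, so that $f(W)=0$.

If $b$ is high, the new wall is $\min(W,z)$. This cut had load $0$, and both $a$ and $b$ are right of it, so its load stays $0$.

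If $b$ is low, the wall stays at $W$. Since $b$ was not full, (b) gives $z\le x(b)<W$. Thus $W$ is a cut of load $0$ that is larger than $z$, and line 3 forces $x(a)<W$. Both ends are left of $W$, so its load stays $0$. ∎

**Proposition 4.**

1. *For all $0\le s\le m$ and $0\le t\le n$, the total amount shipped from $a_1,\dots,a_s$ to $b_1,\dots,b_t$ equals $\min_cF_{s,t}(c)$.*
2. *Every shipment is the first or the last shipment of one of its two ends.*
3. *The algorithm runs in time $O(N\log N)$, where $N=m+n+L+2$.*

*Proof.* (1) Consider the state after $s$ rounds. The sources $a_1,\dots,a_s$ have sent their whole weight, and the others have sent nothing. Let $R$ be the total received by low sinks. Let $H(c)$ be the amount received by high sinks left of $c$, and let $U(c)$ be the total remainder of the low sinks right of $c$.

The first term of $F_{s,t}(c)$ equals $f(c)+H(c)$ plus the amount received by low sinks left of $c$. The second term equals $U(c)$ plus the amount received by low sinks right of $c$. Hence

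$$F_{s,t}(c)=R+f(c)+H(c)+U(c).\tag{1}$$

The last three terms are nonnegative, and by Lemma 3(a)–(c) they all vanish at $c=W_t$. So the minimum is $R$.

(2) Suppose a shipment from $a_\sigma$ to $b_\tau$ is the first for neither end, and put $t=\tau-1$. By Lemma 2, the previous shipment of $a_\sigma$ went to a low sink, and $b_\tau$ received its first shipment in an earlier round. At the moment of that previous shipment of $a_\sigma$, Lemma 3(d) and (a) give

$$x(a_\sigma)<W_t\le x(b_\tau).$$

So no cut occurs in line 5 for the pair $a_\sigma,b_\tau$, and $\varepsilon$ is the remainder of one of them. The shipment is the last one for that item.

(3) By (2), there are at most $2(m+n+1)$ shipments. It suffices to perform each in $O(\log N)$ time.

A segment tree maintains an array of length at most $N$ under two operations: add a number to an interval, and find the minimum of an interval with its rightmost location. To recall the construction, take a balanced binary tree over the array. Each node holds an offset, and an entry is the sum of the offsets on its root-to-leaf path. Each node also holds the least offset sum on a path from itself down to a leaf, and the rightmost leaf attaining it. These values are computed from the children in constant time. An interval is a union of $O(\log N)$ subtrees hanging off two root-to-leaf paths. Thus each operation takes $O(\log N)$ time, after $O(N)$ initialization.

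Keep $f$ in one such array. Line 3 asks for the rightmost minimum of a prefix, line 5 for the minimum of an interval, and line 6 adds to an interval.

In a second array, list the indices of the sinks in order of position, and add $n+1$ to a sink's entry when it becomes full. Line 4 then asks for the minimum of a suffix, whose start is found by binary search. ∎

## 3. Proof of Theorem 1

### Matrices as weighted points

A *presentation* of a $p\times q$ matrix $M$ consists of vectors $u,v$ and a list of points $(\alpha,\beta,w)$ such that

$$M_{i,j}=u_i+v_j+\sum_{\alpha\ge i,\ \beta<j}w.\tag{2}$$

Here $w>0$, and $\alpha,\beta$ are integers with $0\le\alpha\le p-1$ and $-1\le\beta\le q-2$.

A point contributes $w$ to the density at $(\alpha,\beta)$ and nothing elsewhere. If $\alpha=p-1$ or $\beta=-1$, it contributes nothing to the density at all. It follows that presentations and condensed representations of Monge matrices can be converted into each other in linear time:

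- A matrix with a presentation is Monge. To get its core, discard the points with $\alpha=p-1$ or $\beta=-1$, radix-sort the rest, and add the weights at equal locations. Any single row or column is obtained from (2) by prefix sums.
- Given a Monge matrix, take its core as the list of points. Subtracting the sum in (2) from $M$ leaves a matrix of density zero, which has the form $u_i+v_j$. Explicitly, $u_i=M_{i,0}$ and $v_j=M_{0,j}-M_{0,0}-\sum_{\beta<j}w$.

Present $A$ and $B$ in the latter way, with vectors $u,v$ and $u',v'$ respectively, and put $g_j=v_j+u'_j$. Then

$$A_{i,j}+B_{j,k}=u_i+v'_k+g_j+\sum_{\substack{(\alpha,y,w)\in\operatorname{core}(A)\\ \alpha\ge i,\ y<j}}w+\sum_{\substack{(y,\beta,w)\in\operatorname{core}(B)\\ y\ge j,\ \beta<k}}w.\tag{3}$$

The two sums already have the shape of $F_{s,t}$. It remains to shorten the line and absorb $g$.

### Building the line

**Positions.** Let $y_0<\dots<y_{L-1}$ be the distinct middle coordinates $y$ occurring in the two cores, so $L\le\delta$. With $y_{-1}=-1$ and $y_L=q-1$, they divide $\{0,\dots,q-1\}$ into the nonempty blocks

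$$I_c=\{j: y_{c-1}<j\le y_c\}\qquad(0\le c\le L).$$

For $j\in I_c$, we have $y_e<j$ exactly when $e<c$. So both sums in (3) are constant on each block. Put $h_c=\min_{j\in I_c}g_j$.

**Core items.** For each $(\alpha,y_e,w)\in\operatorname{core}(A)$, create a source of weight $w$ at position $e$ with *label* $\alpha$. For each $(y_e,\beta,w)\in\operatorname{core}(B)$, create a sink of weight $w$ at position $e$ with label $\beta$.

**Auxiliary items.** For $0\le e<L$, let $d_e=h_{e+1}-h_e$. If $d_e>0$, create a source of weight $d_e$ at position $e$ with label $p-1$. If $d_e<0$, create a sink of weight $-d_e$ at position $e$ with label $-1$.

Consider the total weight of the auxiliary sources left of $c$ and the auxiliary sinks right of $c$. It changes by $d_e$ when $c$ moves from $e$ to $e+1$. It therefore equals $h_c-\kappa$, where $\kappa$ is $h_0$ minus the total weight of the auxiliary sinks.

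**Numbering.** Number the sources by nonincreasing label and the sinks by nondecreasing label, breaking ties arbitrarily. Let $s(i)$ count the sources with label at least $i$, and let $t(k)$ count the sinks with label less than $k$. The auxiliary items are counted for every row $i$ and column $k$. Thus (3) gives

$$\min_{j\in I_c}(A_{i,j}+B_{j,k})=u_i+v'_k+\kappa+F_{s(i),t(k)}(c).\tag{4}$$

### Reading off the product

Run the greedy algorithm. For each shipment of $\varepsilon$ from a source with label $\alpha$ to a sink with label $\beta$, record the point $(\alpha,\beta,\varepsilon)$. Ignore shipments to the overflow sink. Minimizing (4) over $c$ and applying Proposition 4(1), we get

$$C_{i,k}=u_i+(v'_k+\kappa)+\sum_{\alpha\ge i,\ \beta<k}\varepsilon.$$

This is a presentation of $C$. Hence $C$ is Monge, and we obtain its condensed representation.

A point coming from an auxiliary item has $\alpha=p-1$ or $\beta=-1$. So only shipments between two core items contribute to the core of $C$, and each contributes to one entry. By Proposition 4(2), each such shipment is the first or the last shipment of one of the $\delta$ core items. Therefore $\delta(C)\le2\delta$.

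Finally, $L\le\delta$ and $m+n\le2\delta$. By Proposition 4, the greedy algorithm produces $O(1+\delta)$ points in time $O(1+\delta\log(1+\delta))$. Everything else consists of sorting $O(\delta)$ items and making scans of total length $O(p+q+r+\delta)$. This proves Theorem 1. ∎

### An example

The following matrices, taken from [GGK25], satisfy $\delta(C)>\delta(A)+\delta(B)$:

$$A=\begin{pmatrix}0&4&5&6\\0&1&2&3\\0&1&2&0\\0&1&2&0\end{pmatrix},\quad B=\begin{pmatrix}0&2&4&6\\0&0&2&4\\0&0&0&2\\0&0&0&0\end{pmatrix},\quad C=\begin{pmatrix}0&2&4&6\\0&1&2&3\\0&0&0&0\\0&0&0&0\end{pmatrix}.$$

Here $h=(0,1,2,0)$. Two auxiliary sources fill one auxiliary sink and leave the loads $f=(0,1,2,0)$. The three core sinks have weight $2$, and their labels equal their positions $0,1,2$.

The source with label $1$ has weight $3$ and position $2$. It ships one unit to each core sink, with barriers $0,1,2$ in turn. The source with label $0$ has weight $3$ and position $0$. It also ships one unit to each core sink, filling them. These six shipments are the six core elements of $C$.

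## 4. Witnesses

The authors of [GGK25] also extend their algorithm to report a *witness* of any entry, that is, an index $j$ with $C_{i,k}=A_{i,j}+B_{j,k}$. The walls give the same extension. This section is not needed for Theorem 1.

We use the persistent search tree of Sarnak and Tarjan [ST86]. Starting from an empty ordered set, it processes $K\ge2$ insertions and deletions in $O(K\log K)$ time and $O(K)$ space. Any past version can be searched in $O(\log K)$ time.

**Corollary 5.** *Within the time bound of Theorem 1, one can build a structure of size $O(p+q+r+\delta)$ that returns the smallest witness of any entry of $C$ in time $O(\log(2+\delta))$.*

*Proof.* Reversing the order of both the rows and the columns of $A$ and $B$ preserves the Monge property and the core sizes. It takes linear time on condensed representations. It therefore suffices to find largest witnesses.

Fix $t$, and define $H$ at every moment as in (1). We claim that $f(c)+H(c)>0$ for every cut $c>W_t$. Initially there is no such cut. By Lemma 3(d), a shipment to a low sink does not affect these cuts. Now consider a shipment from $a$ to a high sink, with barrier $z$. It raises $f+H$ by $\varepsilon$ at the cuts $c>x(a)$ and leaves $f+H$ unchanged elsewhere. The cuts in $(z,x(a)]$ already had positive load, so the claim is preserved.

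By (1), the value of $W_t$ after $s$ rounds is thus the largest minimizer of $F_{s,t}$. By (4), the largest witness of $C_{i,k}$ is the last minimizer of $g$ in the block $I_c$, where $c$ is the value of $W_{t(k)}$ after $s(i)$ rounds. Tabulate $s(\cdot)$, $t(\cdot)$ and these block minimizers.

To store the walls, start with the pair $(n+1,L)$ and add the pair $(\tau,z)$ for each shipment. Discard a pair $(\tau',z')$ whenever another retained pair has $\tau\ge\tau'$ and $z\le z'$. The retained pairs increase in both coordinates, and $W_t$ is the second coordinate of the first pair with $\tau>t$.

Each shipment causes one search, at most one insertion, and the deletion of a run of neighbouring pairs. Hence there are $O(1+\delta)$ updates in total. Keep the pairs in a persistent search tree, and remember the initial version and the version after each round. A query is then one search and a constant number of table lookups. ∎
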